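\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,enumitem}
\usepackage[height=21cm,left=2.45cm,right=2.45cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathscr L}
\newcommand{\UU}{\mathscr U}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}

\begin{document}

\title[Unions of sets of lengths as sublevel sets]{Unions of sets of lengths \\ as sublevel sets of a subadditive function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sets of lengths, Structure Theorem for Unions, directed families, numerical monoids}
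\subjclass[2020]{11B25, 13A05, 20M13, 20M14}

\begin{abstract}
Let $\LL$ be a directed family of sets of non-negative integers, such as the system of sets of lengths of a monoid, and let $\UU_k$ be the union of the members of $\LL$ that contain $k$. Fan, Geroldinger, Kainrath, and Tringali characterized the families with finite set of distances that satisfy the Structure Theorem for Unions, and gave a condition under which the $\UU_k$ are eventually arithmetical progressions.

We give a short, self-contained proof of both parts of their theorem. It rests on the observation that the sets $\UU_k-k$ are the sublevel sets of one subadditive function on $\Z$. The same argument determines the numerical monoids whose unions of sets of lengths are eventually arithmetical progressions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

In an atomic monoid $H$, a product of $k$ atoms may also be a product of $\ell \ne k$ atoms. The set of all lengths that occur for products of $k$ atoms is denoted by $\UU_k(H)$. One says that the Structure Theorem for Unions holds if, for large $k$, these sets are arithmetical progressions of a fixed difference, apart from omissions within a bounded distance of their ends.

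The sets $\UU_k(H)$ go back to Chapman and Smith \cite{CS}. Freeze and Geroldinger \cite{FG} found conditions that make them arithmetical progressions. Gao and Geroldinger \cite[Theorem 4.2]{GG} proved the Structure Theorem under a growth condition on $\sup\UU_k(H)$; see also \cite[Theorem 2.6]{Ge}. Fan, Geroldinger, Kainrath, and Tringali \cite[Theorem 2.2]{FGKT} carried both results over to directed families of subsets of $\N_0$, and replaced the growth condition by a necessary and sufficient one. Tringali \cite{Tr} extended the theory to subadditive families and proved that accepted elasticity makes the ends of the unions eventually periodic. Recent applications can be found in \cite{GM}.

The purpose of this note is to give a simpler proof of \cite[Theorem 2.2]{FGKT}. The original proof works with sumsets of unions. It uses ten auxiliary results, among them Fekete's Lemma, limit formulas for the extremal elements of the unions, and two lemmas transferring structure from the upper half of a union to its lower half. The second part of the theorem needs three further claims.

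We instead fix an integer $x$ and consider the least $k$, say $f(x)$, for which $k+x\in\UU_k$. Then
\[
\UU_k=k+\{x\in\Z : f(x)\le k\},\qquad f(x+y)\le f(x)+f(y),\qquad f(-x)=f(x)+x .
\]
The first part of the theorem holds because $f$ is non-decreasing up to a constant on the positive integers where it is finite. The second part holds because, under its hypothesis, $f$ is eventually non-decreasing there. In both cases the identity $f(-x)=f(x)+x$ takes care of the lower half of $\UU_k$ in one line, and no limit formula is needed.

In Section \ref{sec:2} we state and prove the theorem (Theorem \ref{th:main}). The proof of its second part uses a weaker hypothesis, which is also necessary (Corollary \ref{cor:AP}). In Section \ref{sec:3} we apply this to a problem of Blanco, Garc\'ia-S\'anchez, and Geroldinger on numerical monoids (Theorem \ref{th:num}).

\section{Directed families and their unions}\label{sec:2}

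Our terminology is that of \cite{FGKT}. We write $\N$ for the positive integers, $\N_0=\N\cup\{0\}$, and $\llb a,b\rrb=\{x\in\Z : a\le x\le b\}$ for $a,b\in\Z\cup\{\infty\}$. In particular, $\llb\infty,\infty\rrb$ is empty. We set $\inf\varnothing=\infty$.

Let $L\subseteq\N_0$ and $L^+=L\cap\N$. The \emph{set of distances} $\Delta(L)\subseteq\N$ consists of the differences of consecutive elements of $L$. The \emph{elasticity} of $L$ is $\rho(L)=\sup L^+/\min L^+$, or $1$ if $L^+$ is empty. For $d\in\N$ and $M\in\N_0$, we call $L$
\begin{itemize}
\item an \emph{arithmetical progression} (AP) with difference $d$ if $L\ne\varnothing$ and $\Delta(L)\subseteq\{d\}$;
\item an \emph{almost arithmetical progression} (AAP) with difference $d$ and bound $M$ if $L$ lies in one residue class modulo $d$ and $L\cap\llb\inf L+M,\sup L-M\rrb$ is an AP with difference $d$.
\end{itemize}
For a family $\LL$ of subsets of $\N_0$ and $k\in\N_0$, we put
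\[
\UU_k=\bigcup_{k\in L\in\LL}L,\quad \lambda_k=\inf\UU_k,\quad \rho_k=\sup\UU_k,\quad
\Delta=\bigcup_{L\in\LL}\Delta(L),\quad \rho=\sup_{L\in\LL}\rho(L).
\]
The family is \emph{directed} if some member contains $1$ and the sumset of any two members is contained in a member. It has \emph{accepted elasticity} if $\rho=\rho(L)<\infty$ for some $L\in\LL$. It \emph{satisfies the Structure Theorem for Unions} if, for some fixed $d$ and $M$ and all large $k$, the set $\UU_k$ is an AAP with difference $d$ and bound $M$.

\begin{example}\label{ex:lengths}
Let $H$ be an atomic commutative monoid that is not a group. For a non-unit $a$, let $\mathsf L(a)$ be the set of all $k$ such that $a$ is a product of $k$ atoms, and let $\mathsf L(a)=\{0\}$ for a unit $a$. Concatenating factorizations gives $\mathsf L(a)+\mathsf L(b)\subseteq\mathsf L(ab)$. So the sets $\mathsf L(a)$ form a directed family $\LL(H)$, whose unions are the sets $\UU_k(H)$.
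\end{example}

\begin{theorem}[{\cite[Theorem 2.2]{FGKT}}]\label{th:main}
Let $\LL$ be a directed family whose set of distances $\Delta$ is finite and non-empty, and let $\delta=\min\Delta$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item Choose $l\in\N_0$ such that $l$ and $l+\delta$ lie in a common member of $\LL$. Then $q=(\max\Delta)/\delta$ is an integer, and the following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item The Structure Theorem for Unions holds for $\LL$.
\item For some $M\in\N_0$ and all large $k$, the set $\UU_k\cap\llb\rho_{k-lq}+lq,\rho_k-M\rrb$ is empty or an AP with difference $\delta$.
\end{enumerate}
\item If some $L^*\in\LL$ is an AP with difference $\delta$ and has elasticity $\rho(L^*)=\rho<\infty$, then $\UU_k$ is an AP with difference $\delta$ for all large $k$.
\end{enumerate}
\end{theorem}

As noted in \cite{FGKT}, Condition (b) holds if some $\rho_k$ is infinite or if the differences $\rho_{k+1}-\rho_k$ are bounded, since the interval is then empty for large $M$ and $k$. It can fail even for Krull monoids \cite[Theorem 4.2]{FGKT}. Our proof of (2) gives the following sharper statement, in which $\Delta$ may be infinite.

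\begin{corollary}\label{cor:AP}
Let $\LL$ be a directed family with accepted elasticity and $\Delta\ne\varnothing$, and let $\delta=\min\Delta$. Then $\UU_k$ is an AP for all large $k$ if and only if $\{n\rho-\delta,\,n\rho\}\subseteq\UU_n$ for some $n\in\N$.
\end{corollary}

The proofs below use no outside result, but three of their ideas come from earlier work. Lemma \ref{lem:f}(3) is the familiar identity $\min\Delta=\gcd\Delta$ (see \cite[Proposition 1.4.4]{GHK} and \cite[Proposition 2.9]{FGKT}); the subgroup of length differences also appears in \cite{GM}. Filling gaps with copies of $\{l,l+\delta\}$, as in Lemma \ref{lem:mono}, is the device used in the proofs of \cite[Theorem 2.6]{Ge} and \cite[Theorem 2.2]{FGKT}, which build on \cite{FG,GG}. Finally, stabilization along residue classes, which we apply to $f$ in Proposition \ref{prop:AP}, is applied to the numbers $\rho_k$ in \cite{FGKT}; compare also \cite[Theorem 2.27]{Tr}.

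\medskip
From now on, $\LL$ is directed, $\Delta\ne\varnothing$, and $\delta$ and $l$ are as in the theorem. Adjoining $\{0\}$ to $\LL$ keeps it directed and does not change $\Delta$, $\rho$, or $\UU_k$ for $k\ge1$. So we assume $\{0\}\in\LL$. The definitions then give, for all $h,k\in\N_0$,
\begin{equation}\label{eq:basic}
\UU_h+\UU_k\subseteq\UU_{h+k},\qquad k\in\UU_k,\qquad h\in\UU_k\iff k\in\UU_h .
\end{equation}
Moreover $\rho>1$, since some member contains $l+1$ and $l+1+\delta$. We define
\[
f\colon\Z\to\N_0\cup\{\infty\},\qquad f(x)=\inf\{k\in\N_0 : k+x\in\UU_k\},
\]
and note that $f(0)=0$ and $f(\delta)\le l$.

\begin{lemma}\label{lem:f}
Let $x,y\in\Z$ and $k\in\N_0$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item $k+x\in\UU_k$ if and only if $f(x)\le k$.
\item $f(x+y)\le f(x)+f(y)$ and $f(-x)=f(x)+x$.
\item $f(x)<\infty$ if and only if $x\in\delta\Z$. In particular, $\Delta\subseteq\delta\Z$ and $\UU_k\subseteq k+\delta\Z$.
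\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $h=f(x)\le k$, then $k+x=(h+x)+(k-h)\in\UU_h+\UU_{k-h}\subseteq\UU_k$. The converse holds by definition.

(2) The inequality follows from the inclusion in \eqref{eq:basic}. By the symmetry in \eqref{eq:basic}, translation by $x$ maps $\{k\in\N_0 : k+x\in\UU_k\}$ onto $\{h\in\N_0 : h-x\in\UU_h\}$, which gives the identity.

(3) By (2), the integers at which $f$ is finite form a subgroup of $\Z$. They are the differences of two elements of a common member of $\LL$, and the least positive such difference is $\delta$.
\end{proof}

We use Lemma \ref{lem:f} freely in what follows. If $\Delta$ is finite, it shows that $q=(\max\Delta)/\delta\in\N$, and we then write $c=lq$.

\begin{lemma}\label{lem:mono}
If $\Delta$ is finite, then $f(x)\le f(y)+c$ for all $x,y\in\delta\Z$ with $0\le x\le y$.
\end{lemma}

\begin{proof}
Put $k=f(y)$ and choose $L\in\LL$ containing $k$ and $k+y$. Let $k+z$ be the largest element of $L$ not exceeding $k+x$. Then $f(z)\le k$. Consecutive elements of $L$ differ by at most $q\delta$, so $x=z+i\delta$ with $i\in\llb0,q\rrb$. Hence $f(x)\le f(z)+if(\delta)\le k+lq$.
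\end{proof}

\begin{proposition}\label{prop:core}
If $\Delta$ is finite and $k>c$, then $(k+\delta\Z)\cap\llb\lambda_k+c,\,\rho_{k-c}+c\rrb\subseteq\UU_k$.
\end{proposition}

\begin{proof}
Let $k+x$ belong to the left-hand side. We show that $f(x)\le k$.

Suppose $x\ge0$. Since $k-c+x\le\rho_{k-c}$, there is $y\ge x$ with $k-c+y\in\UU_{k-c}$. Lemma \ref{lem:mono} gives $f(x)\le f(y)+c\le k$.

Suppose $x<0$, and put $y=k-\lambda_k$. Then $f(-y)\le k$ and $c-x\le y$. Lemma \ref{lem:mono} gives
\[
f(x)=f(-x)-x\le f(y)+c-x\le f(y)+y=f(-y)\le k. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:AP}
If $\rho<\infty$ and $\{n\rho-\delta,\,n\rho\}\subseteq\UU_n$ for some $n\in\N$, then $\UU_k$ is an AP with difference $\delta$ for all large $k$.
\end{proposition}

\begin{proof}
The number $s=n\rho-n$ is a positive multiple of $\delta$ with $f(s)\le n$ and $f(s-\delta)\le n$. Consider
\[
g\colon\delta\N_0\to\Z,\qquad g(x)=sf(x)-nx .
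\]
Subadditivity gives $g(x+s)\le g(x)$. The positive integers $h=f(x)+1$ and $h+x$ lie in a common member of $\LL$, so $h+x\le\rho h$. This means $nx\le sh$, that is, $g(x)\ge-s$. Therefore $g$ is eventually constant on each of the finitely many residue classes modulo $s$ in $\delta\N_0$. For all large $x\in\delta\N_0$ we thus have $f(x+s)=f(x)+n$, and so
\[
f(x+s-\delta)\le f(x)+f(s-\delta)\le f(x)+n=f(x+s).
\]
Hence there is $x_0\in\delta\N_0$ such that $f$ is non-decreasing on $x_0+\delta\N_0$. The same is then true of $x\mapsto f(-x)=f(x)+x$.

Let $k\ge\max\{f(x) : x\in\delta\Z,\ |x|\le x_0\}$. If $f(y)\le k$ and $x\in\delta\Z$ lies between $0$ and $y$, then $|x|\le x_0$ or $f(x)\le f(y)$. In both cases $f(x)\le k$. So $\UU_k=k+\{x : f(x)\le k\}$ is an AP with difference $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(1) We have seen that $q\in\N$. Given $M\in\N_0$ and $k>c$, put
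\[
P_k=\UU_k\cap\llb\lambda_k+M,\rho_k-M\rrb\qquad\text{and}\qquad r_k=\rho_{k-c}+c\ge k .
\]
Since $f$ is finite at $-M\delta$, $\delta$, and $(M+1)\delta$, we have
\begin{equation}\label{eq:P}
\{k,k+\delta\}\subseteq P_k\subseteq\UU_k\subseteq k+\delta\Z\qquad\text{for all large }k.
\end{equation}

(a) $\Rightarrow$ (b). Choose $M$ such that $P_k$ is an AP for all large $k$. By \eqref{eq:P}, its difference is $\delta$ and $r_k\ge k\ge\lambda_k+M$. So the set in (b) equals $P_k\cap\llb r_k,\infty\rrb$, which is empty or an AP with difference $\delta$.

(b) $\Rightarrow$ (a). Condition (b) persists when $M$ is increased, so assume $M\ge c$. Let $k$ be large, and let $u<v$ be consecutive elements of $P_k$. If $r_k$ is finite, then $r_k\in\UU_{k-c}+\UU_c\subseteq\UU_k$. Thus $u<r_k<v$ is impossible. If $v\le r_k$, then $v-u=\delta$ by Proposition \ref{prop:core}. If $r_k\le u$, then $v-u=\delta$ by (b). Together with \eqref{eq:P}, this shows that $\UU_k$ is an AAP with difference $\delta$ and bound $M$.

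\smallskip
(2) Since $\rho(L^*)=\rho>1$, the set $L^*$ has a least positive element $n$, and $\max L^*=n\rho>n$. As $L^*$ is an AP with difference $\delta$, we get $\{n\rho-\delta,\,n\rho\}\subseteq L^*\subseteq\UU_n$. Now apply Proposition \ref{prop:AP}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:AP}]
The condition is sufficient by Proposition \ref{prop:AP}. Conversely, suppose that the unions are eventually APs. Take $L\in\LL$ with $\rho(L)=\rho$, and let $n$ be a large multiple of $\min L^+$. Then $n\rho\in\UU_n$ by \eqref{eq:basic}. Since $\{n,n+\delta\}\subseteq\UU_n\subseteq n+\delta\Z$, the AP $\UU_n$ has difference $\delta$. As $n\rho>n$, it contains $n\rho-\delta$.
\end{proof}

\begin{remark}
In \cite{Tr,GM}, the Structure Theorem is stated in a formally stronger way: $\UU_k$ must contain \emph{every} element of its residue class in $\llb\lambda_k+M,\rho_k-M\rrb$. Theorem \ref{th:main} holds for that definition too. Indeed, let $u<v$ be consecutive in $\UU_k$. Then $k\le u$ or $v\le k$, and we choose a member of $\LL$ containing $\{k,v\}$ or $\{u,k\}$, respectively. It has elements on both sides of the gap and none inside, so $v-u\le\max\Delta$. Hence it suffices to increase $M$ by $\max\Delta$.
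\end{remark}

\section{Arithmetic of numerical monoids}\label{sec:3}

In this section we apply Corollary \ref{cor:AP} to \emph{numerical monoids}, the additive submonoids of $\N_0$ with finite complement. Blanco, Garc\'ia-S\'anchez, and Geroldinger gave a sufficient condition for their unions of sets of lengths to be eventually APs \cite[Theorem 6.6]{BGG}, and asked for a characterization (see the problem following \cite[Remarks 6.7]{BGG}). The distances of these unions are studied algorithmically in \cite{GMV}. We are not aware of an earlier statement of the following criterion.

\begin{theorem}\label{th:num}
Let $H$ be a numerical monoid with atoms $a_1<\dots<a_t$, where $t\ge2$, and let $d=\gcd(a_2-a_1,\dots,a_t-a_1)$. Let $A$ and $B$ be the submonoids of $\N_0$ generated by the numbers $a_i-a_1$ and by the numbers $a_t-a_i$, respectively. Then $\UU_k(H)$ is an AP for all large $k$ if and only if $da_1\in A+B$.
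\end{theorem}

\begin{proof}
We first check the well-known values of $\rho$ and $\delta$ for the family $\LL(H)$. A sum of $k$ atoms lies in $\llb ka_1,ka_t\rrb$, and $\{a_1,a_i\}\subseteq\mathsf L(a_1a_i)$ for every $i$. Hence $\rho=a_t/a_1$, the elasticity is accepted, and $\delta\mid d$ by Lemma \ref{lem:f}(3). A sum of $k$ atoms is also congruent to $ka_1$ modulo $d$, and $\gcd(a_1,d)=1$. So $d$ divides every distance, and $\delta=d$.

Every sum of $h$ atoms has the form $ha_1+\alpha$ with $\alpha\in A$, and every sum of $n$ atoms has the form $na_t-\beta$ with $\beta\in B$. Conversely, for fixed $\alpha\in A$ and $\beta\in B$, these numbers are sums of $h$ and of $n$ atoms, respectively, once $h$ and $n$ are large. For $h=n\rho-d$ we have
\[
ha_1+\alpha=na_t-\beta\quad\iff\quad\alpha+\beta=da_1 .
\]
Thus $n\rho-d\in\UU_n(H)$ implies $da_1\in A+B$. Conversely, if $da_1\in A+B$ and $n$ is a large multiple of $a_1$, then $n\rho-d\in\UU_n(H)$. Also $n\rho\in\UU_n(H)$, because $(n\rho)a_1=na_t$. The assertion now follows from Corollary \ref{cor:AP}.
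\end{proof}

\begin{example}
Let $H$ have atoms $a$, $a+7$, and $a+11$. Then $d=1$ and $A+B$ is generated by $4$ and $7$. For $a\in\{3,5,6,10,17\}$, infinitely many $\UU_k(H)$ therefore fail to be APs. This agrees with the computations for these five monoids in \cite[Section 3]{GMV}.
\end{example}

\end{document}
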